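# Almost global anti-phase synchronization of Huygens's clocks on a damped elastic support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two pendulum clocks on a shared support can settle into opposite swings, as Huygens saw in 1665. Dilão modelled this by two Liénard oscillators joined through a damped spring, and proposed a Routh–Hurwitz condition for anti-phase synchronization. We determine the global dynamics of that model under a slightly stronger frequency condition. For every sufficiently stiff spring, the system has exactly one periodic orbit, which is in exact anti-phase and attracts almost every solution exponentially. We also give an explicit test for this conclusion at finite stiffness. For Dilão's reference parameters it covers his whole damping window, apart from an interval shorter than $5\cdot10^{-5}$. The Routh–Hurwitz condition alone is not sufficient: it can hold while almost no solution synchronizes. Almost global synchronization persists for slightly unequal clocks and, at small amplitude, for the full pendulum equations.

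## 1 Introduction

Huygens noticed in 1665 that his two clocks returned to opposite swings after being disturbed. To explain this, one must show both that an anti-phase oscillation is stable and that the clocks reach it from a general initial state.

Bennett et al. [3] rebuilt the experiment and modelled it with impulsive escapements. Pogromsky, Belykh and Nijmeijer [4] designed a controller that synchronizes two pendulums on a beam. For van der Pol escapements, Jovanovic and Koshkin [5] proved existence and local stability of synchronous states when a mass ratio is small. Their global convergence theorem concerns the linear system without escapements. Goldsztein, Nadeau and Strogatz [6] treated deadbeat escapements by multiple time scales. Oliveira and Melo [7], and recently Buescu and Oliveira [8], obtained locking under weak impulsive coupling, starting near the uncoupled cycles.

Dilão [1, 2] introduced a piecewise linear model in which neither the escapement nor the coupling needs to be weak. Theorem 1 of [1] asserts synchronization when the rest state is unstable and the linearized equation for $\theta_1+\theta_2$ is stable. The argument uses the linear system valid while both angles stay below the switching angle, and sustained oscillations leave that region. The attracting limit cycle, its apparent uniqueness and its robustness are found there numerically.

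In this paper we prove these properties for all initial conditions outside a null set, without assuming weak escapement or weak coupling. We know of no earlier theorem of this kind for the model. We also show that the assertion of [1] needs a stronger hypothesis.

Several tools are classical. We use the circle criterion [14] and R. A. Smith's Poincaré–Bendixson theorem for quadratic cones [10]. Stan and Sepulchre [9] used related input–output methods for almost global oscillations near a bifurcation, and for piecewise linear examples with numerical assistance. Cone conditions do not give uniqueness of the cycle (see [11, Remark 5.1]), and this is the main difficulty here. We obtain it from an inequality for the higher harmonics, using the harmonic splitting of [12] and the rescaling idea of Massera [13].

Section 2 presents the model and Section 3 treats one clock. Section 4 contains the main result (Theorem 1), its application to the parameters of [1], and the counterexample (Theorem 2). Section 5 deals with unequal clocks, and Section 6 concludes.

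## 2 The model and its phase space

Clock $i=1,2$ has angle $\theta_i$, mass $m_i$ and length $\ell_i$. It hangs from a point of mass $M$ at position $x_i$. The small-angle equations of [1] are
$$
\begin{aligned}
m_i\ell_i\ddot\theta_i+f(\theta_i)\dot\theta_i+m_ig\theta_i&=-m_i\ddot x_i,\\
(M+m_i)\ddot x_i+m_i\ell_i\ddot\theta_i+2\rho\dot x_i&=k(x_{3-i}-x_i),
\end{aligned}\tag{1}
$$
where $f=-2\lambda$ for $|\theta|<\tilde\theta$ and $f=2\lambda$ otherwise. All parameters are positive. Until Section 5, $m_i=m$ and $\ell_i=\ell$.

Put $r=2\rho$ and $D_\delta(\theta)=\operatorname{sgn}(\theta)(|\theta|-\delta)_+$. The primitive of $f$ is the odd function
$$F(\theta)=2\lambda\,(2D_{\tilde\theta}(\theta)-\theta).$$
The momenta
$$\xi_i=m\ell\dot\theta_i+m\dot x_i+F(\theta_i),\qquad \zeta_i=m\ell\dot\theta_i+(M+m)\dot x_i$$
satisfy $\dot\xi_i=-mg\theta_i$ and $\dot\zeta_i=-r\dot x_i+k(x_{3-i}-x_i)$. Thus $U=(\theta_i,\xi_i,\zeta_i,x_1-x_2)\in\mathbb R^7$ obeys a globally Lipschitz system, which defines the solutions of (1). The remaining coordinate is recovered from the first integral $\zeta_1+\zeta_2+r(x_1+x_2)$. The line of fixed points in [1] becomes the unique equilibrium $U=0$.

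If $F$ is replaced by $a\theta$ with $a\ge0$, the system is linear and asymptotically stable. Indeed, the energy decreases, and $\dot x_i\equiv0$ forces $U\equiv0$. Since $F-2\lambda\theta$ is bounded, all solutions of (1) enter a fixed ellipsoid.

Let $S=(\theta_1+\theta_2,\xi_1+\xi_2,\zeta_1+\zeta_2)$. The *anti-phase subspace* $\mathcal A=\{S=0\}$ is invariant and four-dimensional. On it we write $\theta=\theta_1$ and $x=(x_1-x_2)/2$. Define
$$Z_k(s)=\frac{mg}{s}+m\ell s\,\frac{Ms^2+rs+2k}{(M+m)s^2+rs+2k}.$$
The vector $S$ solves a stable linear system, independent of $k$, driven by $F(\theta_1)+F(\theta_2)$. The transfer function to $\theta_1+\theta_2$ is $-1/Z_0$. On $\mathcal A$, the transfer function from $F(\theta)$ to $\theta$ is $-1/Z_k$.

**Floquet multipliers.** A solution in $\mathcal A$ has $|\theta|=\tilde\theta$ only on a null set of times. To see this, recall that a Lipschitz function has zero derivative almost everywhere on a level set. Almost everywhere on $\{\theta=\tilde\theta\}$, (1) therefore gives $\ddot x=-g\tilde\theta$, with $r\dot x+2kx$ constant. Applying the same fact twice more gives $\ddot x=0$, so the set is null.

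The difference of two solutions near a periodic orbit in $\mathcal A$ solves a linear system. By dominated convergence, its coefficients are $L^1$-close to those of the variational equation. Hence the return map is its linearization plus a remainder with arbitrarily small Lipschitz constant, also after a small change of parameters. The usual consequences follow.

- If all nontrivial multipliers lie inside the unit circle, the orbit is exponentially stable with asymptotic phase, and it persists under perturbation.
- If one lies outside, the local stable set lies in a Lipschitz graph of positive codimension. As the flow is bi-Lipschitz, the whole stable set is null.

## 3 A single clock

**Proposition 1.** *The equation $m\ell\ddot\theta+f(\theta)\dot\theta+mg\theta=0$ has a unique cycle $\Gamma_0$. It attracts every nonzero solution, and $\oint_{\Gamma_0}f\,dt>0$.*

*Proof.* Existence, uniqueness and attraction follow from Liénard's theorem [1, Proposition 1]. On the cycle, define a primitive $\Theta$ of $\theta$ by $m\ell\dot\theta+F(\theta)+mg\Theta=0$. Then $G=\theta^2-\Theta\dot\theta$ satisfies
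$$m\ell\dot G+fG=\theta(\theta f-F)=4\lambda\tilde\theta\,|\theta|\,\mathbf 1_{|\theta|\ge\tilde\theta}.$$
The function $G$ is positive at a zero of $\Theta$, hence at all later times, hence always. The right side is not identically zero, since the origin is a linear source. Divide by $G$ and integrate over a period. ∎

## 4 Synchronization of two equal clocks

### The sum of the angles

The inequalities in Theorem 1 of [1] can be written as
$$m\ell\rho>(m+M)\lambda,\qquad 4\lambda\rho\,[m\ell\rho-(m+M)\lambda]+gm\,[(m+M)^2\lambda-m^2\ell\rho]<0.\tag{2}$$
They are the Routh–Hurwitz conditions for the cubic $s((M+m)s+r)(Z_0(s)-2\lambda)$.

The second expression in (2) is quadratic in $\lambda$. It is negative at $0$ and positive at $m\ell\rho/(m+M)$. So (2) is equivalent to $\lambda<\lambda_H$, where $\lambda_H$ is the root between these values. At $\lambda_H$ the cubic has imaginary roots, so $Z_0(i\omega_0)=2\lambda_H$ for some $\omega_0>0$. Also, (2) implies
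$$\ell\rho>\lambda(1+M/m)^2.\tag{3}$$
Define a second threshold by
$$\lambda_S=\tfrac12\min_{\omega>0}|Z_0(i\omega)|.$$

**Proposition 2.** *If $\lambda<\lambda_S$, then $S(t)\to0$ exponentially for every $k$ and every solution. If $\lambda\ge\lambda_H$, some solution has $\theta_1+\theta_2\not\to0$. Moreover,*
$$\frac{\lambda_H}{\sqrt{1+(m/3M)^2}}\le\lambda_S\le\lambda_H.\tag{4}$$

*Proof.* Since $F$ is odd, $F(\theta_1)+F(\theta_2)=a(t)(\theta_1+\theta_2)$ with $|a|\le2\lambda$. The circle criterion [14, §7.1] says that a stable linear system with transfer function $H$ stays uniformly exponentially stable under any feedback gain $|a(t)|\le a_0$, provided $a_0\sup|H(i\omega)|<1$. This proves the first claim.

If $\lambda\ge\lambda_H$, the origin is not asymptotically stable in the invariant in-phase subspace, where the system is locally linear. So some in-phase solution does not tend to $0$. Since $\theta_1+\theta_2\to0$ implies $S\to0$, the second claim follows.

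The upper bound in (4) follows from $Z_0(i\omega_0)=2\lambda_H$. For the lower bound, write $Z_0(i\omega)=\mathcal R+i\mathcal X$ and $M_1=M+m$. Then
$$\mathcal R=\frac{m^2\ell r\omega^2}{M_1^2\omega^2+r^2},\qquad \omega\mathcal X=\frac{m\ell M}{M_1}\omega^2+\frac{r}{M_1}\mathcal R-mg.\tag{5}$$
For $\omega\ge\omega_0$ we have $\mathcal R\ge2\lambda_H$. For $\omega<\omega_0$, with $s=M_1\omega/r$,
$$-\omega\mathcal X\ge\frac{m\ell M}{M_1}(\omega_0^2-\omega^2),\qquad 2\lambda_H-\mathcal R\le\frac{m^2\ell(\omega_0^2-\omega^2)}{r(1+s^2)^2}.$$
Because $(1+s^2)^2\ge3s$, this gives $2\lambda_H\le\mathcal R+(m/3M)|\mathcal X|$. The Cauchy–Schwarz inequality finishes the proof. ∎

For heavy cases the thresholds nearly coincide. If $m/M\le1/100$, their relative difference is below $10^{-5}$.

### Motion in the anti-phase subspace

On $\mathcal A$ put $Y=-\ell\xi_1/(mg)$ and $\Xi=-(\zeta_1+rx)/(2k)$. Then $\dot Y=\ell\theta$, $\dot\Xi=x$, and
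$$m(\ddot Y+\ddot\Xi)+F(\theta)+\frac{mg}{\ell}Y=0,\qquad m\ddot Y+(M+m)\ddot\Xi+r\dot\Xi+2k\Xi=0.$$
Let $\omega_1<\omega_2$ be the frequencies of this system when $F=r=0$. Let $(b_j,c_j)$ be its modes, normalized by $m(b_j+c_j)^2+Mc_j^2=1$ and $b_j>0$. Writing $(Y,\Xi)=\sum q_j(b_j,c_j)$ gives
$$\ddot q_j+\omega_j^2q_j+rc_jx+b_jF(\theta)=0,\qquad \ell\theta=\sum b_j\dot q_j,\qquad x=\sum c_j\dot q_j.\tag{6}$$
We use the coordinates $W=(q_1,\dot q_1,q_2,\dot q_2)$ and the projection $\Pi W=(q_1,\dot q_1)$. Set
$$\alpha_j=rc_j^2,\qquad \beta_j=2\lambda b_j^2/\ell,\qquad P=\alpha_1+\beta_1,\qquad Q_\pm=\alpha_2\pm\beta_2.$$
We need two conditions.

**(D)** $Q_->0$ and $2P/Q_-+\alpha_2/\omega_2\le1$.

**(I)** The linearization at the origin of $\mathcal A$ has an eigenvalue with positive real part.

**Proposition 3.** *Assume (D) and (I). There is a connected open cone $\mathcal C\subset\mathcal A$, on which $\Pi\neq0$, with the following properties.*

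*(a) The difference of two distinct solutions in $\mathcal A$, both bounded on the whole line, lies in $\mathcal C$.*

*(b) The origin of $\mathcal A$ is hyperbolic with two unstable directions. Every solution starting in $\mathcal C$ tends to a periodic orbit.*

*(c) Each periodic orbit in $\mathcal A$ has multipliers $1$ and $\mu>0$, whose invariant "slow" plane stays in $\mathcal C\cup\{0\}$. Its other two multipliers in $\mathcal A$ lie inside the unit circle.*

*Proof.* Solutions of (6), their differences, and solutions of the variational equation all satisfy a system
$$\ddot q_j+\sum_lC_{jl}\dot q_l+\omega_j^2q_j=0,\qquad C_{jl}=rc_jc_l+a(t)b_jb_l/\ell,\qquad |a|\le2\lambda.\tag{7}$$
Here $|C_{11}|\le P$, $Q_-\le C_{22}\le Q_+$ and $C_{12}^2\le PQ_+$. Put $\gamma=Q_--2P>0$, $\nu=P+\gamma/4$ and $\epsilon=Q_-/2=\nu+\gamma/4$. Define
$$E_1=\dot q_1^2+\omega_1^2q_1^2,\qquad E_2=\dot q_2^2+2\epsilon q_2\dot q_2+\omega_2^2q_2^2,\qquad V=E_2-E_1,$$
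and $\mathcal C=\{V<0\}$. Since $\epsilon\le\omega_2/2$,
$$E_2\ge\tfrac34\max(\dot q_2^2,\omega_2^2q_2^2).\tag{8}$$
So $V$ has signature $(2,2)$, the cone $\mathcal C$ is connected, and $\Pi\ne0$ on it. Along (7),
$$
\begin{aligned}
\tfrac12\dot V+\nu V={}&-(\nu-C_{11})\dot q_1^2-\nu\omega_1^2q_1^2-(C_{22}-2\nu-\tfrac\gamma4)\dot q_2^2-\tfrac\gamma4\omega_2^2q_2^2\\
&-\epsilon q_2\,[C_{12}\dot q_1+(C_{22}-2\nu)\dot q_2].
\end{aligned}
$$
We have $\nu-C_{11}\ge\gamma/4$ and $C_{22}-2\nu\ge\gamma/2$. Completing squares, this form is negative definite if
$$\gamma\omega_2^2>\epsilon^2\left(4PQ_+/\gamma+2Q_+\right)=Q_-^3Q_+/(2\gamma).$$
This inequality holds, because (D) gives $\gamma\omega_2\ge Q_-\alpha_2$, and $Q_-Q_+\le\alpha_2^2$. Hence, for some $\epsilon'>0$,
$$\dot V+2\nu V\le-\epsilon'|W|^2\quad\text{along (7)}.\tag{9}$$

(a) Along such a difference, $e^{2\nu t}V$ decreases strictly and tends to $0$ as $t\to-\infty$.

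(b) By (9) and the inertia theorem [16], the linearization has two eigenvalues on each side of the line $\operatorname{Re}s=-\nu$. The form $V$ is positive on the plane of the left pair. The product of all four eigenvalues is $\omega_1^2\omega_2^2$, so the right pair has positive product. By (I), both members of that pair are unstable.

By (9), $\mathcal C$ is forward invariant, so it misses the stable manifold of the origin. Suppose the limit set of a point of $\mathcal C$ contained $0$. By the Butler–McGehee lemma [15], it would also contain a nonzero point of that manifold, which contradicts (a).

Smith's theorem [10] states the following. If differences of solutions satisfy (9) with a nondegenerate form having exactly two negative squares, then a bounded semi-orbit whose limit set contains no equilibrium tends to a periodic orbit. This proves (b).

(c) For an orbit of period $T$, (9) and the discrete inertia theorem give two multipliers on each side of the circle of radius $e^{-\nu T}$. The plane of the larger pair lies in $\mathcal C\cup\{0\}$. It projects isomorphically under $\Pi$ at all times, so the product of this pair is positive. One of the two is $1$. ∎

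### Uniqueness of the cycle

We now give two sufficient conditions for the property

**(∗)** $\mathcal A$ contains exactly one periodic orbit $\Gamma$, and it has $\mu<1$.

**Proposition 4.** *If $\lambda<\lambda_H$, then (D), (I) and (∗) hold for all sufficiently large $k$. As $k\to\infty$, the period and the angle on $\Gamma$ converge to those on $\Gamma_0$, up to a time shift.*

*Proof.* As $k\to\infty$,
$$\omega_2\to\infty,\quad \omega_1^2\to g/\ell,\quad b_1^2\to1/m,\quad c_1\to0,\quad b_2^2,\,c_2^2\to1/M.$$
Thus $Q_-\to2(\ell\rho-\lambda)/(\ell M)$ and $2P/Q_-\to2\lambda M/[m(\ell\rho-\lambda)]$. By (3), the first limit is positive and the second is below $1$, which gives (D). Two eigenvalues at the origin tend to the roots of $m\ell s^2-2\lambda s+mg$, which gives (I).

Take any sequence $k\to\infty$ and any periodic orbits for these values. On them $V(W)<0$, so (7) and (8) give $|\ddot q_1|=O(\sqrt{E_1})$. Proposition 3(a), applied to time translates, also gives $V(\dot W)\le0$. By (8), $\omega_2|\dot q_2|=O(\sqrt{E_1})$. Therefore
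$$\ddot q_1+\frac g\ell q_1+m^{-1/2}F\!\left(m^{-1/2}\dot q_1/\ell\right)=o(1)\sqrt{E_1}.$$

With zero right side, this is the single clock equation. It has one positive quadratic form that increases near $0$ and another that decreases near infinity. Both properties survive the error term, so the projected orbits lie in a fixed compact annulus. The cycle $\Gamma_0$ attracts that annulus uniformly. By Gronwall's inequality, the projected orbits converge to $\Gamma_0$. They are simple closed curves by Proposition 3(a), so they wind once along $\Gamma_0$, and their periods converge. After time shifts, $\theta$ converges uniformly and $f(\theta)$ converges in $L^1$ on bounded intervals.

Now take a variational solution in the slow plane with $E_1(0)=1$. Over one period, $E_2\le E_1=O(1)$. By (8), $q_2\to0$ uniformly and $\dot q_2$ is bounded, so $\dot q_2\to0$ weak-∗ in $L^\infty$. Since $C_{12}$ converges in $L^1$, the integrals $\int_0^tC_{12}\dot q_2$ tend to zero uniformly. The projected slow monodromy therefore converges to the monodromy of $\Gamma_0$. By Proposition 1,
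$$\mu\to\exp\Big(-\frac1{m\ell}\oint_{\Gamma_0} f\,dt\Big)<1.$$

So for large $k$ every periodic orbit in $\mathcal A$ is attracting in $\mathcal A$. Their basins are disjoint open sets, each meets $\mathcal C$, and together they cover $\mathcal C$. Since $\mathcal C$ is connected, there is exactly one. ∎

For finite $k$ there is an explicit test. Write $z(\omega)=Z_k(i\omega)/(2\lambda)=R+iX$, and put
$$\omega_*=\omega_1-P/2-2\sqrt{PQ_+/3}.$$
Suppose that $\omega_*>0$ and that $|z|>1$ on $[3\omega_*,\infty)$. Below, $n$ runs over $3,5,7,\dots$ unless stated otherwise. Let $I\subset(0,\infty)$ be a compact interval containing every $\omega\ge\omega_*$ with
$$|z(\omega)|\le1,\qquad |X(\omega)|\le\sup_n\frac{|X(n\omega)|}{n(|z(n\omega)|^2-1)}.\tag{10}$$
Suppose that $X'>0$ on $I$, and choose positive numbers
$$d_n\le\min_{nI}(|z|^2-1),\qquad e_n\le\min_{nI}(|z+3|^2-16),\qquad \sigma\ge\max_I\frac{|R'|}{X'}.$$
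Put
$$\eta=\Big(\sum\frac1{n^2d_n}\Big)^{1/2},\qquad \delta_0=\frac\pi8\big(1+\min_IR\big),\qquad \Lambda_n=\frac{\max_{nI}|z'|}{\min_IX'}.$$
Choose $\tau_0\in(0,\pi/2)$ with $\cos\tau_0\le\delta_0-\eta$ and $\sigma\tan\tau_0<1$. For a real number $\kappa$, define
$$J=\frac2\pi\int_{-\tau_0}^{\tau_0}\big[(1-\kappa\cos\tau)^2+\kappa^2\sigma^2\sin^2\tau\big]\,d\tau,$$
$$K_1=\frac{16J}3\sum\frac1{e_n},\qquad K_2=\sup_n\Big(1+\frac{16}{e_n}\Big)\frac{\Lambda_n^2}{d_n}.$$

**(U)** These choices can be made with $K_1+K_2<1$.

**Proposition 5.** *Conditions (D), (I) and (U) imply (∗).*

*Proof.* **Step 1: frequency and symmetry.** By Proposition 3(a), distinct periodic orbits project to disjoint simple closed curves avoiding $0$. By (7) and (8), the polar angle of $(\dot q_1,\omega_1q_1)$ increases at a rate at least $\omega_*$. Each curve therefore winds once around $0$, and the orbit has frequency $\omega=2\pi/T\ge\omega_*$.

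The curves of an orbit and of its negative both surround $0$ and enclose equal areas, so they meet. Hence the two orbits coincide, and $W(t+T/2)=-W(t)$.

**Step 2: shape.** For functions with $u(\tau+\pi)=-u(\tau)$, write $u=\operatorname{Re}\sum_{n=1,3,\dots}u_ne^{in\tau}$ and
$$\langle u,v\rangle=\frac2\pi\int_{-\pi/2}^{\pi/2}uv\,d\tau=\operatorname{Re}\sum_{n=1,3,\dots} u_n\bar v_n.$$
Let $y(\tau)$ be a positive multiple of $\theta(\tau/\omega)$, and let $\delta$ be the same multiple of $\tilde\theta$. With $z_n=z(n\omega)$ and $\varphi=2D_\delta(y)-y$, the equation of motion is
$$z_ny_n+\varphi_n=0,\qquad n=1,3,\dots\tag{11}$$
Since $|\varphi'|=|y'|$ almost everywhere and $\langle\varphi,y'\rangle=0$,
$$\sum_{n=1,3,\dots}n^2(|z_n|^2-1)|y_n|^2=0,\qquad \sum_{n=1,3,\dots}nX(n\omega)|y_n|^2=0.$$
As $|z_n|>1$ for $n\ge3$, we have $y_1\ne0$. By scaling and a time shift, take $y_1=1$. The two identities then give (10), so $\omega\in I$. They also give
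$$\sum n^2d_n|y_n|^2\le1,\qquad |y-\cos\tau|\le\eta.\tag{12}$$

The real part of (11) for $n=1$ reads $1+R(\omega)=2\langle y-D_\delta(y),\cos\rangle$. The right side is at most $8\delta/\pi$, so $\delta\ge\delta_0>\eta$. Consequently, on $[-\pi/2,\pi/2]$ we have $D_\delta(y)=(y-\delta)_+$, and $y<\delta$ for $|\tau|>\tau_0$. Also $y>\delta$ somewhere, because the origin is hyperbolic and so the linear region contains no cycle.

**Step 3: an inequality.** Let $u$ be antiperiodic with $u_1=0$, and let $\Delta\in\mathbb R$. Let $\chi:[-\pi/2,\pi/2]\to[0,1]$ vanish for $|\tau|>\tau_0$ but not almost everywhere. Let $p$ be the antiperiodic extension of $\chi(u-\Delta)$. Suppose that, for some $\omega\in I$,
$$(z_n-1)u_n+2p_n+h_n=0,\qquad n=1,3,\dots,\tag{13}$$
$$|\operatorname{Re}h_1|\le\sigma|\operatorname{Im}h_1|,\qquad \sum_{n\ge3}(1+16/e_n)|h_n|^2\le K_2|h_1|^2.\tag{14}$$
We claim that $u$, $\Delta$ and all $h_n$ vanish.

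Since $2p_1=-h_1$, the function $p$ is orthogonal to $\psi=\cos\tau+s\sin\tau$ for some $|s|\le\sigma$. This $\psi$ is positive on $[-\tau_0,\tau_0]$. Hence $\Delta$ is a weighted mean of $u$, and
$$|\Delta|\le\sum|u_n|.$$
Next, $p^2\le p(u-\Delta)$ on $[-\pi/2,\pi/2]$. Therefore
$$\|p\|^2-\langle p,u\rangle\le-\Delta\,\frac2\pi\int_{-\tau_0}^{\tau_0}p\,(1-\kappa\psi)\,d\tau\le|\Delta|\sqrt J\,\|p\|\le\tfrac34\|p\|^2+\tfrac13J\Delta^2.$$
Put $\tilde e_n=|z_n+3|^2-16\ge e_n$. Rearranging and applying Cauchy–Schwarz gives
$$\|2p-4u\|^2-16\|u\|^2\le\tfrac{16}3J\Delta^2\le K_1\sum\tilde e_n|u_n|^2.$$
By (13), $2p_n-4u_n=-(z_n+3)u_n-h_n$. Thus
$$|h_1|^2+\sum\Big[(1-K_1)\tilde e_n|u_n|^2-2\sqrt{\tilde e_n+16}\,|u_n||h_n|\Big]\le0.\tag{15}$$
Minimizing each bracket over $|u_n|$ and using (14) gives $(1-K_1)|h_1|^2\le K_2|h_1|^2$. So $h_1=0$, and all $h_n$ vanish by (14). Then $u=0$ by (15), and $\Delta=0$.

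**Step 4: uniqueness.** Let $(y,\delta,\omega)$ and $(\hat y,\hat\delta,\hat\omega)$ be two normalized orbits. Put
$$u=y-\hat y,\quad \Delta=\delta-\hat\delta,\quad p=D_\delta(y)-D_{\hat\delta}(\hat y),\quad h_n=[z(n\omega)-z(n\hat\omega)]\hat y_n.$$
By Step 2, $p=\chi(u-\Delta)$ on $[-\pi/2,\pi/2]$, with the admissible weight
$$\chi=\int_0^1\mathbf 1\{s(y-\delta)+(1-s)(\hat y-\hat\delta)>0\}\,ds.$$
Subtracting the equations (11) gives (13). The first part of (14) follows from the definition of $\sigma$. The second follows from $|h_n|\le n\Lambda_n|\hat y_n||h_1|$ and (12).

Step 3 gives $y=\hat y$ and $\delta=\hat\delta$. It also gives $h_1=0$, so $\omega=\hat\omega$. The angle determines the periodic orbit, because the linear part is stable. So the two orbits coincide. Existence follows from Proposition 3(b).

**Step 5: hyperbolicity.** The negative of the half-period monodromy has positive determinant on the slow plane, so its eigenvalues there are $1$ and $\sqrt\mu$. Suppose $\mu=1$. Then there is a variational solution, not proportional to $\dot W$, of the form $w_0(t)+(\varpi/\omega)\,t\dot W(t)$ with $w_0$ antiperiodic and $\varpi$ real.

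Let $v$ be the rescaled angle component of $w_0$, and let $\chi=\mathbf 1_{|y|>\delta}$. Taking Fourier coefficients gives the linearization of (11):
$$(Lv)_n:=(z_n-1)v_n+2(\chi v)_n=-h_n,\qquad h_n=\varpi nz'(n\omega)y_n.$$
These $h_n$ satisfy (14), as in Step 4. By (11), $Ly'=0$, and $Ly=2\delta\chi$ on $[-\pi/2,\pi/2]$. Choose real $\kappa_1,\kappa_2$ such that $u=v-\kappa_1y-\kappa_2y'$ has $u_1=0$. Then (13) holds with $\Delta=-\kappa_1\delta$.

Step 3 gives $\varpi=\kappa_1=0$ and $v=\kappa_2y'$. The variational solution is thus proportional to $\dot W$, a contradiction. Finally, $\mu>1$ is impossible, because $\Gamma$ attracts the open set $\mathcal C$. ∎

### The main result

**Theorem 1.** *Let $\lambda<\lambda_S$. Suppose that either $k\ge k_0$, for a finite $k_0=k_0(m,M,\ell,g,\lambda,\rho)$, or (D), (I) and (U) hold. Then:*

*(a) System (1) has exactly one periodic orbit $\Gamma$ in $\mathbb R^7$. On it, $\theta_1(t)=-\theta_2(t)=\theta_2(t+T/2)$.*

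*(b) The orbit $\Gamma$ is exponentially stable, with asymptotic phase.*

*(c) Every solution tends either to $\Gamma$ or to rest. The initial conditions leading to rest form a closed set of Hausdorff dimension five, and hence of measure zero.*

*Proof.* Propositions 4 and 5 give (∗). Uniqueness and the oddness of the vector field give the half-period symmetry of $\Gamma$.

Consider any solution with $S(t)\to0$. Its limit set lies in $\mathcal A$, and hence in $\{0\}\cup\mathcal C$ by Proposition 3(a). Limit sets are internally chain transitive, and such a set lies in an attractor as soon as it meets its basin [15]. Within $\mathcal A$, the orbit $\Gamma$ is an attractor whose basin contains $\mathcal C$. So the limit set is $\{0\}$ or $\Gamma$. By Proposition 2 this applies to every solution, which proves (a) and the alternative in (c).

Along $\Gamma$, the variational equation splits into its restriction to $\mathcal A$ and the equation for $S$ with gain $a=f(\theta(t))$. The latter is exponentially stable by the circle criterion. With (∗), this proves (b).

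The origin is hyperbolic, with a five-dimensional stable subspace. Its stable set is a countable union of bi-Lipschitz images of five-dimensional discs. This set is closed, being the complement of the basin of $\Gamma$. ∎

### The reference parameters

The simulations in [1] use
$$m=\ell=1,\quad g=9.8,\quad M=0.1,\quad k=10,\quad \lambda=0.1.$$
The damping window proposed there has endpoints $\rho_1\in(0.12105,0.12106)$, where $\lambda=\lambda_H$, and $\rho_3\in(0.392,0.393)$, where the rest state becomes stable.

**Corollary.** *For these parameters and any $\tilde\theta>0$, the conclusions of Theorem 1 hold whenever $0.1211\le\rho<\rho_3$.*

*Proof.* We take $0.2422\le r\le0.8$ throughout. All numbers below are evaluations of the displayed formulas.

*The condition $\lambda<\lambda_S$.* By (5), $\mathcal R\ge r/(1.21+r^2/64)>0.2$ for $\omega\ge8$, and $|\mathcal X|>0.43$ for $\omega\le8$.

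*Condition (I).* The characteristic polynomial at the origin of $\mathcal A$ is
$$0.1s^4+(r-0.22)s^3+(30.78-0.2r)s^2+(9.8r-4)s+196.$$
Its third Hurwitz determinant is
$$(r-0.22)(30.78-0.2r)(9.8r-4)-0.1(9.8r-4)^2-196(r-0.22)^2.$$
This cubic in $r$ has negative leading coefficient. It is negative at $0.22$ and $0.784$, and positive at $0.786$. Its middle root is therefore $2\rho_3$, and it is negative on $[0.22,2\rho_3)$. This gives (I).

*Condition (D).* The frequencies solve $\omega^4-307.8\omega^2+1960=0$, and $c_j=(9.8/\omega_j^2-1)b_j$. To the digits shown,
$$\omega_1=2.5505,\quad \alpha_1=0.11177r,\quad \beta_1=0.08714,$$
$$\omega_2=17.358,\quad \alpha_2=9.88823r,\quad \beta_2=2.11286.$$
The function $2P/Q_-+\alpha_2/\omega_2$ is convex in $r$, and its endpoint values are below $0.95$ and $0.52$. Thus (D) holds. Also $\omega_*>0.92$.

*The interval $I$.* Put $A=20-1.1\omega^2$ and $t=r\omega/A$. Then
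$$R=\frac{5r\omega^4}{A^2+r^2\omega^2},\qquad X=5\Big(\omega-\frac{9.8}\omega+\frac{\omega^3}{A(1+t^2)}\Big).$$
For $\omega\ge3.1$ the denominator of $R$ is below $1.21\omega^4$, so $R>1$. On $(0,3.1]$, $X$ is increasing, because its last term is $5\omega^2t/[r(1+t^2)]$ with $t$ increasing and below $1$. Moreover,
$$X(2.5)<-1.1,\quad X(2.54)<-0.24,\quad X(2.57)>0.27,\quad X(2.61)>1.1.$$
Hence $|z|\le1$ only within $[2.5,2.61]$, and $3\omega_*>2.61$.

For $\omega\ge7.5$ the denominator of $R$ is at most $1.21\omega^4-36\omega^2$, so $R^2-1\ge59/\omega^2$. Since $|X|/(|z|^2-1)\le1/(2\sqrt{R^2-1})$, the supremum in (10) is at most $2.61/(2\sqrt{59})<0.17$. We may therefore take $I=[2.54,2.57]$. On it $R>0.3$, so $\delta_0>0.51$.

*Derivatives on $I$.* We have $z'=5i(1+9.8/\omega^2+N)$, where
$$N=N_0\frac{1+it'}{(1+it)^2},\qquad N_0=\frac{\omega^2(A+40)}{A^2},\qquad t'=\frac{2r\omega}{A+40}.$$
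On $I$, $2.04\le N_0\le2.15$, $t\le0.162$ and $0.48t\le t'\le t$. Thus $1.98\le|N|\le2.15$ and $|\arg N|<0.25$. It follows that $X'\ge22$ and $|R'|\le2.7$, so we can take $\sigma=1/8$.

*Higher harmonics.* For $\omega\ge7.62$, let
$$\bar X=\frac{5\omega}{11}-\frac{49}\omega-\frac{1000\,\omega}{11|A|}$$
be the value of $X$ at $r=0$. It is increasing and concave. Using $|N_0|\le1$ and $|N-N_0|\le|N_0|(|t'-2t|+t^2)$, we get
$$0\le X-\bar X\le\frac{5r^2\omega^5}{|A|^3},\qquad |z'|\le\bar X'+\frac{400\,r\omega^3}{|A|^3}+5t^2.$$
Both upper bounds decrease with $\omega$. Evaluation at endpoints gives the following bounds on $nI$.

| $n$ | $\lvert X\rvert\ge$ | $R\ge$ | $\lvert z'\rvert\le$ |
|---|---|---|---|
| $3$ | $17$ | $1$ | $7.1$ |
| $5$ | $4.9$ | $1$ | $7.1$ |
| $7$ | $0.39$ | $1.123$ | $1$ |
| $\ge9$ | $1.1(n-5)$ | $1$ | $1$ |

The last row uses $\bar X\ge1.154n-53.1/n$ on $nI$.

Take $d_7=0.41$ and $e_7=1.15$. For $n\ne7$, let $d_n=e_n$ be the square of the tabulated bound on $|X|$. Then $\sum_{n\ne7}1/e_n<0.18$ and $\eta<0.232$. The choices $\tau_0=1.3$ and $\kappa=1.2$ are admissible and give $J<0.154$. Finally $K_1<0.87$ and $K_2<0.08$, so (U) holds. ∎

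The window cannot be enlarged by much. For $\rho\le\rho_1$ some solutions do not synchronize, by Proposition 2. Just above $\rho_3$, the rest state attracts an open set.

### The Routh–Hurwitz condition is not sufficient

The threshold $\lambda_S$ in Theorem 1 cannot be replaced by $\lambda_H$.

**Theorem 2.** *Let $m=\ell=g=1$ and $\rho=1/2$. There are $\lambda,M>0$ such that, for all large $k$, the inequalities (2) hold and the rest state is unstable, but the initial conditions with $\theta_1+\theta_2\to0$ form a null set.*

*Proof.* For fixed $\lambda<1/2$, (2) holds when $M$ is small. Consider the equation for $S=(u,\xi,\zeta)$ with gain $a=f(\theta(t))$ taken along $\Gamma_0$. With $\upsilon=(1+M)\zeta-u$, it reads
$$\dot\xi=\upsilon-(1+M)\zeta,\qquad \dot\upsilon=-\zeta,\qquad M\dot\zeta=\xi+a\upsilon-(1+a+aM)\zeta.$$
In each half-period, $a=-2\lambda$ for a time $t_1$ and $a=2\lambda$ for a time $t_2$.

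Since $1+a>0$, the fast variable $\zeta$ is stable on both intervals. As $M\to0$, it is replaced by $(\xi+a\upsilon)/(1+a)$, and $v=\xi-\upsilon$ obeys the damped Meissner equation
$$\ddot v+\dot v+\frac{v}{1+a}=0.$$
The trace of the half-period monodromy therefore tends to
$$e^{-(t_1+t_2)/2}\Big[2\cos\Omega_1t_1\cos\Omega_2t_2-\Big(\frac{\Omega_1}{\Omega_2}+\frac{\Omega_2}{\Omega_1}\Big)\sin\Omega_1t_1\sin\Omega_2t_2\Big],$$
where $\Omega_1^2=(1-2\lambda)^{-1}-\frac14$ and $\Omega_2^2=(1+2\lambda)^{-1}-\frac14$.

The cycle $\Gamma_0$ is hyperbolic and crosses the switching lines transversally. So $t_1$ and $t_2$ are positive and continuous in $\lambda$, including at $\lambda=1/2$. In the outer region the motion is linear and $\theta$ keeps its sign, so $t_2<\pi/\sqrt{1-\lambda^2}$. As $\lambda\uparrow1/2$, we have $\Omega_1\to\infty$, while $\Omega_2t_2$ tends to a point of $(0,\pi)$. We can therefore choose $\lambda$ with $\sin\Omega_1t_1=1$ and with the limiting trace below $-4$.

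Now fix $M$ so small that (2) holds and the trace of the $3\times3$ monodromy is below $-3$. By Proposition 4, the same bound holds along $\Gamma$ for all large $k$, and (D), (I) and (∗) hold. Thus $\Gamma$ has a multiplier outside the unit circle.

If $\theta_1+\theta_2\to0$, then $S\to0$. As in the proof of Theorem 1, the solution then tends to $0$ or to $\Gamma$. Both have null stable sets. ∎

## 5 Unequal clocks and nonlinear pendulums: robustness

We now let each clock have its own parameters $m_i,\ell_i,\lambda_i,\tilde\theta_i$. We also consider the equations of [1] before the small-angle approximation:
$$
\begin{aligned}
m_i\ell_i\ddot\theta_i+f_i(\theta_i)\dot\theta_i+m_ig\sin\theta_i&=-m_i\ddot x_i\cos\theta_i,\\
\frac d{dt}\big[(M+m_i)\dot x_i+m_i\ell_i\dot\theta_i\cos\theta_i\big]+2\rho\dot x_i&=k(x_{3-i}-x_i).
\end{aligned}\tag{16}
$$
For (16), let $\zeta_i$ be the expression in brackets, and let $\xi_i=m_i\ell_i\dot\theta_i+m_i\dot x_i\cos\theta_i+F_i(\theta_i)$.

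**Theorem 3.** *Assume the hypotheses of Theorem 1, and let $\varepsilon>0$.*

*(a) If $(m_i,\ell_i,\lambda_i,\tilde\theta_i/\tilde\theta)$ are sufficiently close to $(m,\ell,\lambda,1)$, then (1) has exactly one periodic orbit. It is exponentially stable, attracts almost every solution, and satisfies $|\theta_1+\theta_2|\le\varepsilon\tilde\theta$.*

*(b) Fix $B>0$. If in addition $\tilde\theta$ is sufficiently small, then (16) has an exponentially stable periodic orbit with $|\theta_1+\theta_2|\le\varepsilon\tilde\theta$, which attracts almost every solution with $|U(0)|\le B\tilde\theta$. For equal clocks, $\theta_1=-\theta_2$ on it.*

*Proof.* In (16) we have $\dot\xi_i=-m_i(g+\dot x_i\dot\theta_i)\sin\theta_i$. The velocities are smooth functions of $(\theta_i,\xi_i-F_i,\zeta_i)$, because $M>0$. Rescale $U$ by $\tilde\theta$. Both vector fields are then smooth in $U$, in the values $F_i(\theta_i)$ and in the parameters, and (16) reduces to (1) at $\tilde\theta=0$. So the return map estimate of Section 2 applies. Near $\Gamma$ the perturbed return map is a contraction, whose fixed point gives the periodic orbit.

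The quadratic Lyapunov function of the linear system with $F=2\lambda\theta$ gives a large ellipsoid that is forward invariant for all nearby systems. In case (a) it absorbs every solution. In case (b) we choose it to contain the ball of radius $B$.

As the perturbation tends to zero, any Hausdorff limit of limit sets in this ellipsoid is internally chain transitive for the unperturbed flow [15]. Such a set lies in $\mathcal A$ by Proposition 2. It equals $\{0\}$ or $\Gamma$ by the proof of Theorem 1. Every perturbed limit set is therefore close to one of these two.

A limit set close to $\Gamma$ is the continued periodic orbit. A limit set close to $0$ is $\{0\}$, because the origin remains hyperbolic. The stable set of the origin remains null. Finally, for equal clocks (16) preserves $\mathcal A$, so the fixed point of the contraction lies in $\mathcal A$. ∎

## 6 Conclusions

For $\lambda<\lambda_S$ and a sufficiently stiff support, Dilão's model has a single periodic orbit, in exact anti-phase, and almost every solution converges to it. The same holds at finite stiffness under explicit inequalities. These include the reference parameters of [1] for $0.1211\le\rho<\rho_3$.

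The threshold $\lambda_S$ is within a factor $\sqrt{1+(m/3M)^2}$ of the necessary threshold $\lambda_H$ for all solutions to synchronize. Between the two, parametric resonance can destroy synchronization for almost every initial state.

Some questions remain. The constant $k_0$ and the admissible mismatch in Theorem 3 are not explicit, so the large mismatches simulated in [1] are not covered. We have not treated the interval $\rho_1<\rho<0.1211$, or the regime $\lambda>\lambda_H$, in which [1] observes coexisting in-phase and anti-phase cycles.
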